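\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\hat}{\widehat}

\title{A short proof of Hopf bifurcation and stability exchange for a non-reciprocal two-species aggregation--diffusion system}
\author{Claude}
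\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gess and Nikolaev on the first instability of a non-reciprocal two-species aggregation--diffusion system on the one-dimensional torus. An artificial damping is added to the equation and is tuned so that an oscillation of prescribed small amplitude exists. The Hopf branch is recovered as the zero set of this damping, and the cubic coefficient is obtained in a compact vector form. In the supercritical case, the square of the damping plus the energy of a remainder is shown to be a Lyapunov function. Exponential orbital stability with asymptotic phase follows. No Hopf bifurcation theorem, centre manifold or Floquet theory is used.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the equations
\begin{equation}\label{eq:system}
\begin{cases}
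\partial_t u_1=\sigma_1\partial_x^2u_1+\partial_x\bigl(u_1\,\partial_x(\alpha W_1*u_1+\gamma W*u_2)\bigr),\\
\partial_t u_2=\sigma_2\partial_x^2u_2+\partial_x\bigl(u_2\,\partial_x(\alpha W_2*u_2-\gamma W*u_1)\bigr)
\end{cases}
\end{equation}
for two probability densities on $\T=\R/2\pi\Z$. The constants $\sigma_1,\sigma_2,\gamma>0$ and the even kernels $W_1,W_2,W$ are fixed, and $\alpha$ is varied. Because the cross terms have opposite signs, one species chases the other, and the homogeneous state can give way to oscillations.

Gess and Nikolaev \cite[Theorem~6.2]{GN} recently described this transition for even solutions. Under explicit conditions on the Fourier coefficients of the kernels, the first instability is a Hopf bifurcation. The direction and frequency of the branch are governed by an explicit coefficient $\Lambda$, and the periodic orbits are stable if $\Re\Lambda>0$. Their proof first develops the spectral theory of the linearization. It then applies three abstract results from \cite[Sections~I.8, I.9, I.12]{Kie}: the Hopf theorem, the formula for the cubic coefficient, and the principle of exchange of stability. The abstract formula is evaluated in components over several pages.

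We prove the whole theorem directly, starting from one question. How much damping $\mu$ must be added to the system to make it oscillate periodically with a given small amplitude $\rho$? The implicit function theorem answers this, and existence, direction and stability of the branch can all be read off from the function $\mu(\alpha,\rho)$.

\subsection{Related literature}

Stationary bifurcations for aggregation--diffusion equations on the torus were analysed in \cite{CGPS} for one species and in \cite{CS} for two reciprocally coupled species. For non-reciprocal coupling, standing and travelling waves were found in \cite{APK} by weakly nonlinear arguments and simulation. The closest work is \cite{GN}, which contains the only earlier proof of the theorem known to us. The statement, the restriction to even functions, the critical eigenvectors and the value of $\Lambda$ are all taken from there.

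Several ingredients of our argument are classical. Dividing by the amplitude and applying the implicit function theorem is the usual route to Hopf's theorem \cite{JS,CR}; see \cite{CL} for another short approach to existence. An artificial damping that makes a motion periodic appears in numerical continuation \cite{MFGDV} and in Krack's extended periodic motion concept for mechanical vibrations \cite{Kra}. Writing a solution as a point of an approximately invariant manifold plus a remainder is the modulation method, used for instance in \cite{CP}. Lyapunov functions were applied to Hopf bifurcation for ordinary differential equations in \cite{NS}. Our contribution is to combine these ideas, with the artificial damping itself entering the Lyapunov function.

\subsection{Main contribution}

The proof of Theorem~\ref{thm:main} has four steps.
\begin{itemize}
\item \textbf{One identity gives the linear theory.} Each Fourier mode is a damped oscillator with an explicit energy (Lemma~\ref{lem:energy}). This replaces the results of \cite{GN} on high modes, block spectra and inverses of block operators.

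\item \textbf{The branch is the set $\mu=0$.} The damped oscillations, with frequency $\Omega$, solve a nonlinear eigenvalue problem with eigenvalue
\[
\mu+i\Omega\approx\lambda(\alpha)-\tfrac12\Lambda\rho^2,
\]
where $\lambda(\alpha)$ is the critical eigenvalue (Proposition~\ref{prop:family}). The expansions of the parameter and the frequency along the branch follow at once.

\item \textbf{The two species are treated together.} In vector form, $\Lambda$ is a sum of two terms (Proposition~\ref{prop:Lambda}), and the sign criterion comes from completing a square (Corollary~\ref{cor:sign}).

\item \textbf{The damping gives a Lyapunov function.} If $y$ is the deviation of a solution from the surface of damped oscillations, then $\mu^2+\|y\|^2$ decays exponentially (Proposition~\ref{prop:stability}). This proves nonlinear stability without passing through Floquet exponents.
\end{itemize}
No result of \cite{GN} or \cite{Kie} is used. Besides elementary facts on Sobolev spaces, we need only the implicit function theorem and local solvability of semilinear heat equations. As in \cite{GN}, stability refers to even perturbations that preserve the masses.

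\subsection{Organization of the paper}

Notation and hypotheses are collected in Section~\ref{sec:setting}, and Section~\ref{sec:linear} treats the homogeneous state. The branch is constructed in Section~\ref{sec:branch}, and $\Lambda$ is computed in Section~\ref{sec:Lambda}. Section~\ref{sec:exchange} proves stability and concludes with the main theorem. An example is given in Section~\ref{sec:example}.

\section{Setting}\label{sec:setting}

Let $\bar u=1/(2\pi)$ and $e_n(x)=\pi^{-1/2}\cos nx$ for $n\ge1$. The kernels are even and of bounded variation. With $\hat W(n)=\int_\T W(x)\cos nx\,dx$ we have $W*e_n=\hat W(n)e_n$, and integration by parts gives $|\hat W(n)|\le C/n$. The same holds for $W_1$ and $W_2$. Here and below, $c$ and $C$ are positive constants that may change from line to line.

For $\xi,\eta\in\C^2$ we write $\xi\cdot\eta=\xi_1\eta_1+\xi_2\eta_2$, without conjugation, and $\xi\odot\eta=(\xi_1\eta_1,\xi_2\eta_2)$. We put $\mathbf 1=(1,1)$. For $j\ge0$, let $X^j$ be the space of functions
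\[
v=\sum_{n\ge1}v_ne_n,\qquad v_n\in\R^2,\qquad \|v\|_j^2=\sum_{n\ge1}n^{2j}|v_n|^2<\infty .
\]
These are the pairs of even $H^j$ functions of mean zero. Throughout, $m\ge1$ is an arbitrary fixed integer.

Define
\[
D=\begin{pmatrix}\sigma_1&0\\0&\sigma_2\end{pmatrix},\qquad
K_n(\alpha)=\bar u\begin{pmatrix}\alpha\hat W_1(n)&\gamma\hat W(n)\\-\gamma\hat W(n)&\alpha\hat W_2(n)\end{pmatrix},\qquad
M_n=D+K_n,
\]
and $Kv=\sum_n(K_nv_n)e_n$. For $(u_1,u_2)=\bar u\mathbf 1+v$, system \eqref{eq:system} becomes
\begin{equation}\label{eq:v}
\partial_tv=L_\alpha v+N_\alpha(v,v),\qquad (L_\alpha v)_n=-n^2M_nv_n,\qquad N_\alpha(v,w)=\bar u^{-1}\partial_x(v\odot\partial_xKw).
\end{equation}
We drop $\alpha$ when it is clear. Since $|K_n|\le C/n$ and $H^m(\T)$ is an algebra,
\begin{equation}\label{eq:bilinear}
\|N(v,w)\|_{m-1}\le C\|v\|_m\|w\|_m ,
\end{equation}
locally uniformly in $\alpha$.

Thus \eqref{eq:v} has the form $\partial_tv-D\partial_x^2v=f(v)$, where $f\colon X^m\to X^{m-1}$ is Lipschitz on bounded sets. By the standard theory of such equations \cite[Section~3.3]{Hen}, each $v(0)\in X^m$ gives a unique maximal solution
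\[
v\in C([0,T);X^m)\cap C((0,T);X^{m+1})\cap C^1((0,T);X^{m-1}),
\]
and $T=\infty$ if $\|v\|_m$ stays bounded.

The homogeneous state $v=0$ is \emph{linearly stable} if the spectrum of $L_\alpha$, acting in the complexification of $X^0$ with domain $X^2$, lies in a half-plane $\Re\zeta\le-c$. It is \emph{linearly unstable} if some eigenvalue has positive real part. The first stability threshold of \cite{GN} is
\[
\alpha_+=\inf\{\alpha>0:\ \tr M_n(\alpha)=0\text{ or }\det M_n(\alpha)=0\text{ for some }n\},\qquad\inf\varnothing=\infty.
\]
We abbreviate $\Sigma_n=\hat W_1(n)+\hat W_2(n)$.

\begin{assumption}\label{ass}
There is a mode $k\ge1$ such that
\begin{enumerate}[(i)]
\item $\Sigma_k<0$, and $\Sigma_k<\Sigma_n$ for all $n\ne k$;
\item $\det M_n(\alpha)>0$ for all $n\ge1$ and $0\le\alpha\le\alpha_*$, where $\alpha_*=-(\sigma_1+\sigma_2)/(\bar u\Sigma_k)$.
\end{enumerate}
\end{assumption}

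This is equivalent to the hypotheses of \cite[Theorem~6.2]{GN}, with $k=k^*$. Part (i) combines their maximality and cardinality conditions. Part (ii) is their determinant condition. It contains their nondegeneracy condition and, for $n=k$ and $\alpha=\alpha_*$, their non-reciprocity condition.

\section{Energy and stability of the homogeneous state}\label{sec:linear}

This section derives all the linear estimates we need from a single identity. By the Cayley--Hamilton theorem, solutions of $\dot\xi=-M_n\xi$ satisfy $\ddot\xi+(\tr M_n)\dot\xi+(\det M_n)\xi=0$. The usual energy of this oscillator suggests the forms
\[
Q_n(\xi,\eta)=M_n\xi\cdot M_n\overline\eta+(\det M_n)\,\xi\cdot\overline\eta,\qquad
\langle v,w\rangle=\sum_{n\ge1}n^{2m}Q_n(v_n,w_n).
\]
Substituting $M_n^2=(\tr M_n)M_n-\det M_n$ gives
\begin{equation}\label{eq:identity}
\Re Q_n(M_n\xi,\xi)=(\tr M_n)\,|M_n\xi|^2 ,\qquad \xi\in\C^2 .
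\end{equation}

\begin{lemma}[Energy]\label{lem:energy}
Fix $\alpha$ with $\det M_n>0$ for all $n$, and let $J=\{n:\tr M_n>0\}$. Then $\langle\cdot,\cdot\rangle$ is an equivalent inner product on $X^m$, and $|\langle v,w\rangle|\le C\|v\|_{m-1}\|w\|_{m+1}$. Moreover,
\begin{align}
\langle L_{\alpha'}y,y\rangle&\le-c\|y\|_{m+1}^2
&&\text{if $\alpha'$ is near $\alpha$ and $y_n=0$ for $n\notin J$},\label{eq:dissipation}\\
(|\zeta|+n^2)|\xi|&\le C|(\zeta+n^2M_n)\xi|
&&\text{if $n\in J$, $\xi\in\C^2$ and $\Re\zeta\ge-c$}.\label{eq:resolvent}
\end{align}
\end{lemma}

\begin{proof}
Since $M_n\to D$, the matrices $M_n$ and $M_n^{-1}$ are bounded and $\inf_J\tr M_n>0$. Hence $Q_n(\xi,\xi)$ and $|M_n\xi|^2$ are comparable to $|\xi|^2$, uniformly in $n$. This gives the first two claims. By \eqref{eq:identity} it also gives $c_0>0$ with $\Re Q_n(M_n\xi,\xi)\ge c_0Q_n(\xi,\xi)$ for $n\in J$.

Summing over $n$ proves \eqref{eq:dissipation} for $\alpha'=\alpha$. The estimate persists because $\|(L_{\alpha'}-L_\alpha)y\|_{m-1}\le C|\alpha'-\alpha|\,\|y\|_{m+1}$. For $\Re\zeta\ge-c_0/2$ and $n\in J$ we have
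\[
\Re Q_n\bigl((\zeta+n^2M_n)\xi,\xi\bigr)\ge\tfrac12c_0n^2Q_n(\xi,\xi).
\]
The Cauchy--Schwarz inequality now bounds $n^2|\xi|$ by $C|(\zeta+n^2M_n)\xi|$, and the triangle inequality then bounds $|\zeta||\xi|$.
\end{proof}

\begin{corollary}\label{cor:stable}
Suppose that $\tr M_n(\alpha)>0$ and $\det M_n(\alpha)>0$ for all $n$. Then $v=0$ is linearly stable. It is also locally exponentially stable in $X^m$, uniformly for parameters near $\alpha$.
\end{corollary}

\begin{proof}
By \eqref{eq:resolvent} and Parseval's identity, $\zeta-L\colon X^2\to X^0$ has a bounded inverse when $\Re\zeta\ge-c$. By \eqref{eq:bilinear} and \eqref{eq:dissipation}, solutions satisfy $\frac12\frac{d}{dt}\langle v,v\rangle\le-(c-C\|v\|_m)\|v\|_{m+1}^2$.
\end{proof}

From now on Assumption~\ref{ass} is in force. At $\alpha=\alpha_*$ the matrix $M_k$ has trace zero:
\begin{equation}\label{eq:Mk}
M_k=\begin{pmatrix}-S&g\\-g&S\end{pmatrix},\qquad
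S=\frac{\sigma_2\hat W_1(k)-\sigma_1\hat W_2(k)}{\Sigma_k},\qquad g=\bar u\gamma\hat W(k).
\end{equation}
Its determinant $g^2-S^2$ is positive, so we may set
\[
\omega=\sqrt{g^2-S^2},\qquad \chi=\frac{S-i\omega}{g},\qquad q=(1,\chi),\qquad q^*=\frac{(1,-\chi)}{1-\chi^2}.
\]
Then $|\chi|=1$ and $\chi\notin\R$, and direct multiplication shows
\begin{equation}\label{eq:q}
M_kq=-i\omega q,\qquad M_k\overline q=i\omega\overline q,\qquad q^*\cdot q=1,\qquad q^*\cdot\overline q=0 .
\end{equation}

\begin{lemma}[Critical mode]\label{lem:critical}
We have $\alpha_+=\alpha_*$. The state $v=0$ is linearly stable for $0\le\alpha<\alpha_*$ and linearly unstable for all $\alpha>\alpha_*$. At $\alpha_*$ we have $J=\{n:n\ne k\}$, and the spectrum consists of the simple eigenvalues $\pm ik^2\omega$ and a subset of $\{\Re\zeta\le-c\}$. The eigenvalue $\lambda(\alpha)$ of $-k^2M_k(\alpha)$ with $\lambda(\alpha_*)=ik^2\omega$ satisfies
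\begin{equation}\label{eq:speed}
\lambda'(\alpha_*)=\frac{k^2\bar u}{2}\Bigl(-\Sigma_k+\frac{iS}{\omega}\bigl(\hat W_1(k)-\hat W_2(k)\bigr)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\tr M_n(\alpha)=(\sigma_1+\sigma_2)\Bigl(1-\frac{\alpha\,\Sigma_n}{\alpha_*\Sigma_k}\Bigr),
\]
and $\Sigma_n/\Sigma_k<1$ for $n\ne k$. So for $0\le\alpha\le\alpha_*$ all traces are positive, except that $\tr M_k(\alpha_*)=0$. Hence $\alpha_+=\alpha_*$, and Corollary~\ref{cor:stable} applies on $[0,\alpha_*)$. For $\alpha>\alpha_*$ the block $-k^2M_k$ has positive trace, so it has an eigenvalue with positive real part.

At $\alpha_*$, the $k$th block has eigenvalues $\pm ik^2\omega$. On the complementary modes, $\zeta-L$ is invertible for $\Re\zeta\ge-c$ by \eqref{eq:resolvent}. Finally, \eqref{eq:speed} follows by differentiating
\[
k^{-2}\lambda=-\tfrac12\tr M_k+i\sqrt{g^2-\tfrac14\bigl((M_k)_{11}-(M_k)_{22}\bigr)^2}.\qedhere
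\]
\end{proof}

\begin{remark}
Just above $\alpha_*$ the instability is also nonlinear. There all determinants are still positive, and all traces are positive except $\tr M_k<0$. Let $\Phi(v)$ be $\langle v,v\rangle$ with the sign of the $k$th term reversed. By \eqref{eq:identity} and \eqref{eq:bilinear}, $\dot\Phi\le-c|\Phi|$ while $\|v\|_m$ is small. So every solution with $\Phi(v(0))<0$ leaves a fixed neighbourhood of $0$.
\end{remark}

\section{Damped oscillations and the bifurcating branch}\label{sec:branch}

In this section we look for solutions $v=\rho\,U(\Omega t,x)$ of the modified equation $\partial_tv=Lv+N(v,v)-\mu v$, with $U$ of period $2\pi$ in its first variable $s$. The damping $\mu$ may have either sign. Those solutions for which it vanishes solve \eqref{eq:v}.

Let $\mathcal Z$ be the space of functions $U(s,x)$ in $H^{m+4}(\T^2;\R^2)$ that are even and of mean zero in $x$. Let $\mathcal X=\{U\in\mathcal Z:\partial_sU,\partial_x^2U\in\mathcal Z\}$, with the graph norm. By Sobolev embedding, $\mathcal Z\subset C^2(\T;X^{m+1})$. Since $H^{m+4}(\T^2)$ is an algebra, $N\colon\mathcal X\times\mathcal X\to\mathcal Z$ is bounded. We expand $U=\sum_{j\in\Z,\,n\ge1}U_{j,n}e^{ijs}e_n$ and put
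\[
\ell(U)=q^*\cdot U_{1,k}\in\C,\qquad a(s)=e^{is}q+e^{-is}\overline q,\qquad U_0=a(s)e_k,\qquad \mathcal A=k^2\omega\,\partial_s-L_{\alpha_*}.
\]

\begin{proposition}[Damped oscillations]\label{prop:family}
For $(\alpha,\rho)$ near $(\alpha_*,0)$ there are $U\in\mathcal X$ and $\nu=\mu+i\Omega\in\C$, depending smoothly on $(\alpha,\rho)$, such that
\begin{equation}\label{eq:eigen}
\mu U+\Omega\,\partial_sU=L_\alpha U+\rho N_\alpha(U,U),\qquad \ell(U)=1 .
\end{equation}
They satisfy $U(\alpha_*,0)=U_0$, $\nu(\alpha,0)=\lambda(\alpha)$ and $\nu(\alpha,-\rho)=\nu(\alpha,\rho)$.
\end{proposition}

\begin{proof}
\emph{Step 1: The operator $\mathcal A$.} It multiplies $U_{j,n}$ by the matrix $ijk^2\omega+n^2M_n$. If $(j,n)\ne(\pm1,k)$, this matrix has an inverse of norm at most $C/(|j|+n^2)$. For $n\ne k$ this is \eqref{eq:resolvent}, and for $n=k$ it holds because $M_k$ has eigenvalues $\pm i\omega$. For $(j,n)=(1,k)$ the matrix annihilates $q$ and multiplies $\overline q$ by $2ik^2\omega$. The case $(-1,k)$ is the complex conjugate. By \eqref{eq:q} and Parseval's identity, $\ell\circ\mathcal A=0$ and
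\begin{equation}\label{eq:iso}
\mathcal A\colon\mathcal X\cap\ker\ell\to\mathcal Z\cap\ker\ell\quad\text{is an isomorphism.}
\end{equation}

\emph{Step 2: Existence.} Equation \eqref{eq:eigen} is polynomial in all its variables. At $(\alpha_*,0)$ it is solved by $U=U_0$, $\nu=ik^2\omega$. Its linearization there with respect to $(U,\mu,\Omega)$ is
\[
(\mathcal X\cap\ker\ell)\times\R^2\to\mathcal Z,\qquad
(\tilde U,\tilde\mu,\tilde\Omega)\mapsto\mathcal A\tilde U+(\tilde\mu+\tilde\Omega\partial_s)U_0 .
\]
The functional $\ell$ maps the last term to $\tilde\mu+i\tilde\Omega$. Together with \eqref{eq:iso}, this shows that the linearization is an isomorphism. The implicit function theorem gives a locally unique smooth solution.

\emph{Step 3: Properties of $\nu$.} For $\rho=0$, the $(1,k)$ coefficient of \eqref{eq:eigen} reads $\nu U_{1,k}=-k^2M_k(\alpha)U_{1,k}$ with $U_{1,k}\ne0$. By continuity, $\nu=\lambda(\alpha)$. The substitution $U(s)\mapsto-U(s+\pi)$ fixes $U_0$ and turns a solution for $\rho$ into a solution for $-\rho$ with the same $\nu$. By uniqueness, $\nu$ is even in $\rho$.
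\end{proof}

We define the cubic coefficient by
\[
\Lambda=-\partial_\rho^2\nu(\alpha_*,0).
\]

\begin{corollary}[Hopf branch]\label{cor:branch}
For small $|r|$ there are smooth even functions $\alpha(r)$, $\kappa(r)$ and a smooth curve $V_r=rU_0+O(r^2)$ in $C^2(\T;X^{m+1})$ such that $V_r(\kappa(r)t)$ solves \eqref{eq:v} with $\alpha=\alpha(r)$. We have $\alpha(0)=\alpha_*$, $\kappa(0)=k^2\omega$ and
\begin{equation}\label{eq:second}
\alpha''(0)=-\frac{2\Re\Lambda}{k^2\bar u\,\Sigma_k},\qquad
\kappa''(0)=-\frac{S\bigl(\hat W_1(k)-\hat W_2(k)\bigr)}{\omega\,\Sigma_k}\Re\Lambda-\Im\Lambda .
\end{equation}
\end{corollary}

\begin{proof}
Since $\partial_\alpha\mu(\alpha_*,0)=\Re\lambda'(\alpha_*)>0$, the equation $\mu(\alpha,r)=0$ has a locally unique solution $\alpha(r)$, which is smooth and even. Put $\kappa(r)=\Omega(\alpha(r),r)$ and $V_r=rU(\alpha(r),r)$. Differentiating $i\kappa(r)=\nu(\alpha(r),r)$ twice gives
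\[
i\kappa''(0)=\lambda'(\alpha_*)\alpha''(0)-\Lambda .
\]
By \eqref{eq:speed}, the real and imaginary parts of this identity are \eqref{eq:second}.
\end{proof}

\section{The cubic coefficient and its sign}\label{sec:Lambda}

We now compute $\Lambda$ by expanding \eqref{eq:eigen} in $\rho$. All matrices in this section are evaluated at $\alpha_*$, and $\beta=1/(\sqrt\pi\,\bar u)$.

\begin{proposition}\label{prop:Lambda}
Let $h_2=(2i\omega+4M_{2k})^{-1}(D+i\omega)(q\odot q)$ and $h_0=(2M_{2k})^{-1}D\mathbf 1$. Then
\begin{equation}\label{eq:Lambda}
\Lambda=\beta^2k^2\;q^*\cdot\Bigl[\,\overline q\odot(2K_{2k}+D-i\omega)h_2+q\odot(2K_{2k}+D+i\omega)h_0\Bigr].
\end{equation}
\end{proposition}

\begin{proof}
The two inverses exist by \eqref{eq:resolvent}. Insert $U=U_0+\rho U_1+\rho^2U_2+O(\rho^3)$ and $\nu=ik^2\omega-\frac12\Lambda\rho^2+O(\rho^4)$ into \eqref{eq:eigen}. The terms of order $\rho$, and the image under $\ell$ of those of order $\rho^2$, give
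\begin{equation}\label{eq:orders}
\mathcal AU_1=N(U_0,U_0),\qquad \ell(U_1)=0,\qquad -\tfrac12\Lambda=\ell\bigl(N(U_0,U_1)+N(U_1,U_0)\bigr).
\end{equation}
We evaluate the products with the identities
\[
\partial_x(e_n\,\partial_xe_p)=-\frac{p}{2\sqrt\pi}\bigl((p+n)e_{p+n}+(p-n)e_{|p-n|}\bigr),\qquad K_ka=-(D+\omega\partial_s)a .
\]
In the first, the last term is absent if $p=n$. The second is a restatement of \eqref{eq:q}.

They give $N(U_0,U_0)=\beta k^2\bigl(D+\frac\omega2\partial_s\bigr)(a\odot a)\,e_{2k}$. Since $|\chi|=1$, we have $a\odot a=2\Re(e^{2is}q\odot q)+2\cdot\mathbf 1$. The operator $\mathcal A$ acts on $e^{ijs}e_{2k}$ as $k^2(ij\omega+4M_{2k})$, so
\[
U_1=\beta h(s)e_{2k},\qquad h=e^{2is}h_2+h_0+e^{-2is}\overline{h_2}.
\]
By the same identities, the coefficient of $e_k$ in $N(U_0,U_1)+N(U_1,U_0)$ is
\[
-\beta^2k^2\bigl(a\odot K_{2k}h-\tfrac12h\odot K_ka\bigr)
=-\tfrac12\beta^2k^2\bigl(2a\odot K_{2k}h+h\odot(D+\omega\partial_s)a\bigr).
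\]
As $D$ is diagonal, the coefficient of $e^{is}$ in the last parenthesis is the bracket in \eqref{eq:Lambda}. Now apply \eqref{eq:orders}.
\end{proof}

\begin{remark}\label{rem:same}
This is the coefficient of \cite[Proposition~5.1]{GN}. Indeed, by Cramer's rule, $b=2\beta h_2$ and $\tilde b=-\beta h_0$ are the vectors $(b_1,b_2)$ and $(\tilde b_1,\tilde b_2)$ listed there. In terms of these, \eqref{eq:Lambda} reads
\[
\Lambda=\frac{\beta k^2}{2(1-\chi^2)}\Bigl[(1,-1)\cdot(2K_{2k}+D-i\omega)b-2\,(1,-\chi^2)\cdot(2K_{2k}+D+i\omega)\tilde b\Bigr],
\]
and writing out the components gives the twelve terms of their formula.
\end{remark}

For the sign criterion we use the quantities of \cite{GN},
\begin{gather*}
B_1=2\sigma_1^2+(3+4\sqrt2)\sigma_1\sigma_2+\sigma_2^2,\qquad B_2=\sigma_1^2+(3+4\sqrt2)\sigma_1\sigma_2+2\sigma_2^2,\\
Z=\Sigma_k\bigl(B_1\hat W_1(k)+B_2\hat W_2(k)\bigr).
\end{gather*}

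\begin{corollary}[Small second harmonic]\label{cor:sign}
Fix $\sigma_1,\sigma_2,\gamma$ and the Fourier coefficients of the kernels at $k$, and suppose that $Z>0$. Then $\Re\Lambda>0$ whenever $|\hat W(2k)|+|\hat W_1(2k)|+|\hat W_2(2k)|$ is small enough.
\end{corollary}

\begin{proof}
Formula \eqref{eq:Lambda} is continuous in $K_{2k}$ near $0$, so it suffices to treat $K_{2k}=0$. Then $M_{2k}=D$, every matrix in \eqref{eq:Lambda} is diagonal, and $h_0=\frac12\mathbf 1$. Put $\tau_j=q_j^*q_j$. Using $|q_j|=1$ we get
\begin{equation}\label{eq:Lambda0}
\Lambda=\frac{\beta^2k^2}{2}\sum_{j=1}^2\tau_j(\sigma_j+i\omega)\Bigl(\frac{\sigma_j-i\omega}{2\sigma_j+i\omega}+1\Bigr)
=\frac{3\beta^2k^2}{2}\sum_{j=1}^2\tau_j\,\frac{\sigma_j(\sigma_j+i\omega)}{2\sigma_j+i\omega}.
\end{equation}
Here $\tau_1=\overline\chi/(\overline\chi-\chi)=\frac12(1-iS/\omega)$ and $\tau_2=1-\tau_1=\frac12(1+iS/\omega)$. Therefore
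\[
\frac{4\Re\Lambda}{3\beta^2k^2}
=\frac{\sigma_1(\omega^2+2\sigma_1^2+S\sigma_1)}{\omega^2+4\sigma_1^2}+\frac{\sigma_2(\omega^2+2\sigma_2^2-S\sigma_2)}{\omega^2+4\sigma_2^2}
=\frac{(\sigma_1+\sigma_2)(\omega^4+c_1\omega^2+8\sigma_1^2\sigma_2^2)}{(\omega^2+4\sigma_1^2)(\omega^2+4\sigma_2^2)},
\]
where $c_1=2(\sigma_1^2+\sigma_1\sigma_2+\sigma_2^2)+S(\sigma_1-\sigma_2)$. Inserting $S$ from \eqref{eq:Mk} shows that $c_1+4\sqrt2\sigma_1\sigma_2=Z/\Sigma_k^2$. Hence
\[
\omega^4+c_1\omega^2+8\sigma_1^2\sigma_2^2=(\omega^2-2\sqrt2\sigma_1\sigma_2)^2+\omega^2Z/\Sigma_k^2>0.\qedhere
\]
\end{proof}

\section{A Lyapunov function and the exchange of stability}\label{sec:exchange}

It remains to prove that a supercritical orbit attracts nearby solutions. For fixed $\alpha$, the damped oscillations sweep out a surface. Near this surface the amplitude of a true solution obeys $\dot\rho\approx\mu\rho$, since the damping is no longer there to hold it constant. If $\Re\Lambda>0$, then $\mu$ decreases with $\rho$, so the amplitude is driven to the zero of $\mu$. The next proof makes this precise. We write $\Gamma_r=\{V_r(s):s\in\T\}$ for the orbit.

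\begin{proposition}[Orbital stability]\label{prop:stability}
Let $\Re\Lambda>0$, let $r>0$ be small, and let $\alpha=\alpha(r)$. If $d=\operatorname{dist}_{X^m}(v(0),\Gamma_r)$ is small enough, depending on $r$, then the solution $v$ of \eqref{eq:v} is global, and there is $s_\infty\in\R$ such that
\[
\|v(t)-V_r(\kappa(r)t+s_\infty)\|_m\le C_r\,d\,e^{-cr^2t},\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
The constants $c,C$ do not depend on $r$, while $C_r$ may. We suppress $\alpha=\alpha(r)$ in $U,\mu,\Omega$, put $V(\rho,s)=\rho\,U(\rho)(s)$, and let $\rho$ range over $I=[r/2,2r]$. Since $\mu$ is smooth and even in $\rho$, the ratio $\partial_\rho\mu/\rho$ tends to $-\Re\Lambda$ as $(\alpha,\rho)\to(\alpha_*,0)$. Also $\mu(r)=0$. Thus, on $I$,
\begin{equation}\label{eq:mu}
-C\rho\le\mu'(\rho)\le-c\rho,\qquad cr|\rho-r|\le|\mu(\rho)|\le Cr|\rho-r| .
\end{equation}

\emph{Step 1: Coordinates.} As $r\to0$, the $k$th Fourier coefficients of $\partial_\rho V$ and $\partial_sU$ converge uniformly to $a(s)$ and $a'(s)$. Since $\det(a,a')=-4\Im\chi\ne0$, for small $r$ we have
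\begin{equation}\label{eq:frame}
|p_1|+|p_2|\le C\,\bigl|(p_1\partial_\rho V+p_2\,\partial_sU)_k\bigr|,\qquad p_1,p_2\in\R .
\end{equation}
So $(\rho,s)\mapsto V(\rho,s)_k$ is a local diffeomorphism from $I\times\R$ into $\R^2$. For small $d$ we can therefore write
\[
v(t)=V(\rho(t),s(t))+y(t),\qquad y(t)_k=0,\qquad |\rho(0)-r|+\|y(0)\|_m\le C_rd .
\]
Indeed, the inverse function theorem provides $(\rho(0),s(0))$. The ordinary differential equation $(\dot\rho\,\partial_\rho V+\dot s\,\partial_sV)_k=\dot v_k$ continues it as long as $v$ exists and $\rho\in I$. We work on the maximal time interval on which, in addition, $\|y\|_m\le r$.

\emph{Step 2: Equations of motion.} By \eqref{eq:eigen},
\[
LV+N(V,V)=\mu V+\Omega\,\partial_sV,\qquad\text{and}\qquad V=\rho\,\partial_\rho V-\rho^2\partial_\rho U .
\]
Substituting $v=V+y$ into \eqref{eq:v} gives
\[
(\dot\rho-\mu\rho)\,\partial_\rho V+\rho(\dot s-\Omega)\,\partial_sU+(\dot y-Ly)=N(V,y)+N(y,V)+N(y,y)-\mu\rho^2\partial_\rho U .
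\]
By \eqref{eq:bilinear}, the right-hand side has $X^{m-1}$ norm at most $C\rho(\rho|\mu|+\|y\|_m)$. The term $\dot y-Ly$ has no $k$th mode. So \eqref{eq:frame} bounds the first two coefficients on the left, and the equation then bounds $\dot y-Ly$:
\begin{equation}\label{eq:modulation}
|\dot\rho-\mu\rho|+\rho|\dot s-\Omega|+\|\dot y-Ly\|_{m-1}\le C\rho\bigl(\rho|\mu|+\|y\|_m\bigr).
\end{equation}

\emph{Step 3: The Lyapunov function.} Take the inner product of Lemma~\ref{lem:energy} at $\alpha_*$ and set
\[
E=\mu(\rho)^2+\langle y,y\rangle .
\]
For $t>0$, estimates \eqref{eq:dissipation}, \eqref{eq:mu} and \eqref{eq:modulation} yield
\begin{align*}
\tfrac12\dot E&=\rho\mu'\mu^2+\langle Ly,y\rangle+\mu\mu'(\dot\rho-\mu\rho)+\langle\dot y-Ly,y\rangle\\
&\le-c\bigl(\rho^2\mu^2+\|y\|_{m+1}^2\bigr)+C\rho\bigl(\rho|\mu|+\|y\|_{m+1}\bigr)^2 .
\end{align*}
For small $r$ the first term absorbs the second, and $\dot E\le-cr^2E$. By \eqref{eq:mu},
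\[
|\rho(t)-r|+\|y(t)\|_m\le C_r\,d\,e^{-cr^2t}.
\]
For small $d$ this keeps $\rho$ in the interior of $I$ and $\|y\|_m$ below $r/2$. Hence $\|v\|_m$ is bounded, the solution is global, and the estimate holds for all $t\ge0$.

Finally, $\kappa(r)=\Omega(r)$, so \eqref{eq:modulation} gives $|\dot s-\kappa(r)|\le C(|\rho-r|+\|y\|_m)$. Thus $s(t)-\kappa(r)t$ converges to some $s_\infty$, with error at most $C_rde^{-cr^2t}$. Since $V$ is Lipschitz with values in $X^m$, the claim follows.
\end{proof}

We can now state the result of \cite[Theorem~6.2]{GN}.

\begin{theorem}[First bifurcation and stability exchange]\label{thm:main}
Let Assumption~\ref{ass} hold. Then $\alpha_+=\alpha_*>0$, and the following statements are true.
\begin{enumerate}[(a)]
\item \emph{(Stability window)} The homogeneous state is linearly stable for $0\le\alpha<\alpha_+$ and linearly unstable for all $\alpha>\alpha_+$.

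\item \emph{(Hopf branch)} At $\alpha_+$ the spectrum meets the imaginary axis exactly in the simple eigenvalues $\pm ik^2\omega$. They cross it with speed $-\frac12k^2\bar u\Sigma_k>0$. For small $|r|$, system \eqref{eq:system} with $\alpha=\alpha(r)$ has the $2\pi/\kappa(r)$-periodic solution $\bar u\mathbf 1+V_r(\kappa(r)t)$, where
\begin{gather*}
V_r(s)=2r\Re(e^{is}q)\,e_k+O(r^2),\\
\alpha(r)=\alpha_++\tfrac12\alpha''(0)r^2+O(r^4),\qquad \kappa(r)=k^2\omega+\tfrac12\kappa''(0)r^2+O(r^4).
\end{gather*}
The coefficients are given by \eqref{eq:second} and \eqref{eq:Lambda}. For every $\theta\in(0,1)$, the curve $r\mapsto V_r$ is smooth in $C^{1+\theta}(\T;X^0)\cap C^\theta(\T;X^2)$.

\item \emph{(Exchange of stability)} If $\Re\Lambda>0$, there is $\delta_0>0$ such that for each $\alpha\in(\alpha_+,\alpha_++\delta_0)$ the bifurcating orbit exists and is locally exponentially orbitally stable in $X^m$, with asymptotic phase. With $\sigma_1,\sigma_2,\gamma$ and the coefficients at $k$ fixed, $\Re\Lambda>0$ holds in particular when $Z>0$ and the coefficients of the kernels at $2k$ are small enough.
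\end{enumerate}
If, in place of Assumption~\ref{ass}, we have $\Sigma_n\ge0$ and $\det M_n(\alpha)>0$ for all $n\ge1$ and $\alpha\ge0$, then $\alpha_+=\infty$. In that case the homogeneous state is stable for all $\alpha\ge0$, and nothing bifurcates from it there.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:critical} gives $\alpha_+=\alpha_*$, part (a) and the spectral statements in (b). The rest of (b) is Corollary~\ref{cor:branch} and Proposition~\ref{prop:Lambda}, since $C^2(\T;X^{m+1})$ embeds in both H\"older spaces.

If $\Re\Lambda>0$, then $\alpha''(0)>0$ by \eqref{eq:second}. So each $\alpha$ slightly above $\alpha_+$ equals $\alpha(r)$ for exactly one small $r>0$. Part (c) follows from Proposition~\ref{prop:stability} and Corollary~\ref{cor:sign}.

In the last case $\tr M_n\ge\sigma_1+\sigma_2$ for all $n$ and all $\alpha\ge0$. Thus $\alpha_+=\infty$, and Corollary~\ref{cor:stable} applies at every $\alpha\ge0$. Its uniformity in $\alpha$ excludes bifurcating stationary or periodic solutions.
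\end{proof}

\section{Application}\label{sec:example}

We close by checking the formulas on the non-reciprocal Kuramoto model.

\begin{example}
Let $\sigma_1=\sigma_2=1$ and $W=W_1=W_2=-\cos$. Then $\det M_1=(1-\alpha/2)^2+\gamma^2/4$, and $M_n=D$ for $n\ge2$. So Assumption~\ref{ass} holds with $k=1$, $\alpha_*=2$, $S=0$ and $\omega=\gamma/2$. Formula \eqref{eq:Lambda0} gives $\Lambda=6\pi(2+i\gamma)/(4+i\gamma)$, and therefore
\[
\alpha(r)=2+\frac{6\pi(\gamma^2+8)}{\gamma^2+16}\,r^2+O(r^4),\qquad
\kappa(r)=\frac\gamma2-\frac{6\pi\gamma}{\gamma^2+16}\,r^2+O(r^4).
\]
This agrees with \cite[Example~7.1]{GN}. For every $\gamma>0$ the small orbits are stable among even solutions.
\end{example}

\end{document}
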